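\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\YY}{\mathcal Y}
\newcommand{\XX}{\mathcal X}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\kk}{\Bbbk}
\newcommand{\ash}{\text{\normalfont\textexclamdown}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\HKR}{\operatorname{HKR}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
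\newcommand{\dd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{\textbf{A short proof of the operadic\\ Hochschild--Kostant--Rosenberg theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Campos and Tamaroff states that a map of Koszul operads has the Hochschild--Kostant--Rosenberg (HKR) property whenever its Koszul dual has the Poincar\'e--Birkhoff--Witt (PBW) property. We deduce it from one elementary lemma, proved by induction on degree: the differential of a quasi-free algebra lifts along a left module resolution of its operad. The argument uses neither Koszul duality nor smoothness, and it treats homology and cohomology together. We then describe the effect of these hypotheses on the complex of forms, recover the classical theorem, and show by an example that the differential of this complex cannot be omitted.
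\end{abstract}

\section{Introduction}

In 1962, Hochschild, Kostant and Rosenberg~\cite{HKR} proved that the Hochschild homology of a smooth commutative algebra consists of its differential forms. Their theorem involves two kinds of algebras, related by the map of operads $\Ass\to\Com$. In~\cite{CT}, R.~Campos and P.~Tamaroff replace this map by a map $f\colon\PP\to\QQ$. They study the cotangent complex $\Def_*(f^*A)$ of a $\QQ$-algebra $A$ regarded as a $\PP$-algebra.

Their complex of forms is built from two quasi-free resolutions. The first, $R=(\QQ(V),d_R)$, resolves the $\QQ$-algebra $A$. The second, $\FF=(\PP\circ\YY,d_\FF)$, resolves the left $\PP$-module $\QQ$. They set
\[
\Omega^*_{\FF,A}=\QQ(V)\otimes\YY(V),
\]
with a differential to which both $d_R$ and $d_\FF$ contribute, and define a map $\HKR_A\colon\Def_*(f^*A)\to\Omega^*_{\FF,A}$ \cite[Definition~3.19 and Proposition~3.20]{CT}. The map $f$ has the \emph{HKR property} if $\HKR_A$ is a quasi-isomorphism whenever $A$ is smooth. Their main result is the following.

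\begin{theorem*}[{\cite[Corollary 3.23]{CT}}]
If $f$ is a map of Koszul operads whose dual $\QQ^!\to\PP^!$ is PBW, then $f$ has the HKR property.
\end{theorem*}

The proof in~\cite{CT} first uses a duality theorem to obtain a diagonally pure resolution $\FF$. It then compares restriction of algebras with coinduction of coalgebras, and applies the derived PBW theorem of~\cite{KT} to handle cobar constructions. Finally, it passes to smooth algebras through a notion of quasi-smoothness. We bypass all of these steps, and prove more.

\begin{theorem*}
For every map of operads $f$, every $\QQ$-algebra $A$ and all choices of $\FF$ and $R$, the map $\HKR_A$ is a homotopy equivalence. The same holds with arbitrary coefficients, and in cohomology.
\end{theorem*}

The idea is to evaluate $\FF$ on $V$. This gives a surjection $\PP(\YY(V))\to\QQ(V)$ with acyclic kernel. We lift $d_R$ along it one degree at a time, and each obstruction is a cycle in the kernel, hence a boundary. The outcome is a cofibrant resolution of $f^*A$ whose K\"ahler differentials form the complex $\Omega^*_{\FF,A}$.

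The hypotheses of~\cite{CT} still matter for computing this complex. The PBW property identifies $\YY$ with the dual of a PBW basis and gives a closed formula for a lift. In the weight graded setting of~\cite{CT}, smoothness allows one to take $R=A$, so that only $d_\FF$ contributes to the differential.

One might hope to go further and have zero differential for smooth algebras, as in the classical case and as \cite[Proposition~3.28 and Corollary~4.3]{CT} suggest. That stronger statement is false: it fails for $\mathsf{Perm}\to\Com$ and a free commutative algebra on two generators. We give the exact condition on $f$ under which it holds in the weight graded setting.

Our method has a long history. The induction is modelled on the construction of filtered models by S.~Halperin and J.~Stasheff~\cite[\S4]{HS}, which was adapted to operads by M.~Markl~\cite{Markl} and by V.~Dotsenko in the appendix to~\cite{KT}. The idea of perturbing $\FF(V)$ is due to Campos and Tamaroff, who state without proof that this can be done when they construct $\HKR_A$. Our contribution is to prove this step in general and to observe that the theorem needs nothing else. The closest other work is that of J.~Griffin~\cite{Griffin}, who studies the (co)homology of $f^*A$ through comodules over Koszul dual cooperads.

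\medskip
\textbf{Structure.} Section~\ref{sec:com} illustrates the induction on a commutative algebra. Section~\ref{sec:main} contains the whole proof of the theorem. Section~\ref{sec:ex}, on which that proof does not depend, discusses the PBW property, smoothness and two examples. The Appendix states the standard facts that we use. No result of~\cite{CT} is assumed.

\medskip
\textbf{Notation and conventions.} The ground field $\kk$ has characteristic zero, and we follow~\cite{LV} for operads. We also write $\kk$ for the unit symmetric sequence. \emph{Degree} means resolution degree, so $\PP$, $\QQ$ and $A$ lie in degree zero. Any further grading they carry, by weight or by an internal homological degree, is kept separately, and all choices are made homogeneous for it. The Koszul sign rule is in force. Quasi-free algebras and modules have their generators in degrees $\geqslant0$.

\section{A commutative example}\label{sec:com}

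Take $f\colon\Ass\to\Com$. Then $\FF(V)$ is a free associative resolution of the free commutative algebra on $V$. Its first generators are the elements of $V$ and symbols $\langle v,w\rangle$, where $d_\FF\langle v,w\rangle$ is the commutator of $v$ and $w$.

Let $A$ be generated by $x$ and $y$ subject to $xy=0$. It is resolved by adjoining a generator $t$ of degree one with $d_Rt=xy$. To combine the two differentials into a single one $D$, we put $Dt=xy$ and $D\langle x,y\rangle=xy-yx$. We cannot put $D\langle x,t\rangle=xt-tx$, because
\[
D(xt-tx)=x(xy-yx)\neq0 .
\]
However, this error is a cycle that vanishes once the variables commute, and it is the boundary of $x\langle x,y\rangle$. So we put
\[
D\langle x,t\rangle=xt-tx-x\langle x,y\rangle .
\]
The correction involves fewer copies of $t$ than the leading term. The general proof repeats this step.

\section{The HKR theorem for an arbitrary map of operads}\label{sec:main}

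Fix a map of operads $f\colon\PP\to\QQ$, a $\QQ$-algebra $A$, and quasi-free resolutions
\[
R=(\QQ(V),d_R)\longrightarrow A,\qquad \eps\colon\FF=(\PP\circ\YY,d_\FF)\longrightarrow\QQ .
\]
Let $U$ be the associative enveloping algebra of the dg $\PP$-algebra $f^*R$.

\subsection{Cotangent complexes}

For a dg $\PP$-algebra $E$ over $f^*R$, let $L(E)=U\otimes_{UE}\Omega^1_E$ be the left dg $U$-module that receives the universal derivation $\dd\colon E\to L(E)$. If $E=(\PP(W),D)$ is quasi-free, then $L(E)=U\otimes W$, and its differential sends $w\in W$ to $\dd(Dw)$.

\begin{definition}\label{def:cot}
Let $E\to f^*R$ be any cofibrant replacement. The \emph{cotangent} and \emph{tangent complexes} of $f^*A$, with coefficients in a right dg $U$-module $M$ and a left dg $U$-module $N$, are
\[
\Def_*(f^*A,M)=M\otimes_UL(E),\qquad \Def^*(f^*A,N)=\hom_U(L(E),N).
\]
\end{definition}

Every cofibrant replacement of $f^*A$ lifts to one of $f^*R$, so these are the usual complexes. In~\cite{CT} the coefficients are $A$ or $R$. For homology this requires a right module structure on them, and our results hold for any such structure. We recall why the choice of $E$ is immaterial.

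\begin{lemma}\label{lem:inv}
Let $E\to f^*R$ and $Z\to f^*R$ be cofibrant replacements, the second one surjective. There is a map $\varphi\colon E\to Z$ over $f^*R$, and $L(\varphi)$ is a homotopy equivalence of dg $U$-modules whose homotopy class does not depend on $\varphi$.
\end{lemma}

\begin{proof}
Since $Z\to f^*R$ is a trivial fibration, $\varphi$ exists and is unique up to left homotopy over $f^*R$. It is a quasi-isomorphism because the other two maps are. The right adjoint of $L$ is $N\mapsto f^*R\ltimes N$, which preserves surjections and quasi-isomorphisms. Thus $L$ is a left Quillen functor, and (A3) applies.
\end{proof}

\subsection{Lifting the differential}

The degree of a monomial in $\PP(\YY(V))$ or $\QQ(V)$ has a part that comes from $V$. We call this part its \emph{height}. An element has height $<q$ if all its homogeneous components do. The maps $d_\FF$ and $\eps$ preserve height, while $d_R$ lowers it by one.

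Evaluating symmetric sequences on $V$ is exact, by (A1). Hence $\eps\colon\PP(\YY(V))\to\QQ(V)$ is surjective, and \emph{its kernel $J$ is acyclic for $d_\FF$ in each height}.

\begin{definition}
A \emph{lift} of $d_R$ is a derivation $D$ of $\PP(\YY(V))$ of degree $-1$ such that
\[
\text{(a) } D-d_\FF\text{ strictly lowers height},\qquad
\text{(b) } \eps D=d_R\,\eps,\qquad
\text{(c) } D^2=0 .
\]
We then write $Z$ for the dg $\PP$-algebra $(\PP(\YY(V)),D)$.
\end{definition}

\begin{lemma}[Lifting]\label{lem:lift}
Lifts exist. For every lift, $\eps\colon Z\to f^*R$ is a surjective quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $Z^n$ be the subalgebra on the generators of degree $\leqslant n$. It contains all elements of degree $\leqslant n$. Suppose that $D$ is a derivation of $Z^n$ satisfying (a)--(c). We claim:
\begin{itemize}
\item[$(*)$] \emph{every $D$-cycle $c\in J$ of degree $n-1$ and height $<q$ equals $Dw$ for some $w\in J$ of degree $n$ and height $<q$.}
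\end{itemize}
For $q=0$ we have $c=0$. For $q>0$, the component of $c$ of height $q-1$ lies in $J$ and is a $d_\FF$-cycle by (a). It therefore equals $d_\FF w'$ with $w'\in J$ of height $q-1$. By (a)--(c), the element $c-Dw'$ is a $D$-cycle in $J$ of height $<q-1$, and $(*)$ follows by induction on $q$.

For a lift, $(*)$ holds for all $n$ and shows that $(J,D)$ is acyclic. This proves the second assertion.

To construct a lift, start with $D=0$ on $Z^0$, and suppose that $D$ has been defined on $Z^n$. Let $y$ run through a homogeneous basis of the generators of degree $n+1$, and let $q$ be the height of $y$. Choose $u$ of degree $n$ and height $<q$ with $\eps u=d_R\eps y$, and put
\[
z=d_\FF y+u\in Z^n .
\]
Then $\eps z=d_R\eps y$. The $D$-cycle $Dz$ lies in $J$, since $\eps Dz=d_R^2\eps y=0$. It has height $<q$, since
\[
Dz=(D-d_\FF)\,d_\FF y+Du .
\]
By $(*)$ we have $Dz=Dw$ with $w\in J$ of degree $n$ and height $<q$. Set
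\[
Dy=z-w .
\]
Conditions (a)--(c) now hold on the generators of $Z^{n+1}$. They hold on all of $Z^{n+1}$ because $D-d_\FF$, $\eps D-d_R\eps$ and $D^2$ are derivations.
\end{proof}

\subsection{The HKR map in homology and cohomology}

Choose any lift $D$. The algebra $Z$ is cofibrant by (A2), so Lemmas~\ref{lem:lift} and~\ref{lem:inv} provide a map $\varphi\colon E\to Z$ over $f^*R$.

\begin{definition}\label{def:forms}
The complexes of \emph{differential forms} and of \emph{poly-vector fields} are
\[
\Omega^*_{\FF,A}(M)=M\otimes\YY(V),\qquad \mathrm{Poly}^*(A,N)=\hom(\YY(V),N),
\]
with the differentials induced by those of $M$ and $N$ and by $y\mapsto\dd(Dy)$. The \emph{HKR map} is the map $\HKR_A\colon\Def_*(f^*A,M)\to\Omega^*_{\FF,A}(M)$ induced by $\varphi$.
\end{definition}

For $M=N=R$ these are the complexes of \cite[Definitions 3.19 and 3.29]{CT}. The differential on forms is specified in the proof of \cite[Proposition 3.20]{CT}, where it is called $\delta_1$ and our $D$ is called $d_V+\delta$. The map $\HKR_A$ arises there, as here, by computing the cotangent complex with $Z$.

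\begin{theorem}\label{thm:main}
The map $\HKR_A$ is a homotopy equivalence for every $M$. There is likewise a homotopy equivalence $\HKR^A\colon\Def^*(f^*A,N)\to\mathrm{Poly}^*(A,N)$ for every $N$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:lift} and~\ref{lem:inv}, the map $L(\varphi)\colon L(E)\to L(Z)=U\otimes\YY(V)$ is a homotopy equivalence of dg $U$-modules. Apply $M\otimes_U-$ to it, and apply $\hom_U(-,N)$ to a homotopy inverse.
\end{proof}

\begin{cor}[{\cite[Theorem 3.22 and Corollary 3.23]{CT}}]
A map of Koszul operads has the HKR property if it is left Koszul, or if its Koszul dual is PBW.\qed
\end{cor}

\begin{remark}
Theorem~\ref{thm:main} also contains the cohomological statement \cite[Theorem 3.30]{CT}. It shows that the converse asked about in \cite[Remark 3.24]{CT} fails. Indeed, $\Lie\to\Ass$ has the HKR property, while its dual $\Ass\to\Com$ is not PBW, as $\dim\Com(2)<\dim\Ass(2)$.
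\end{remark}

\section{Computing the complex of forms}\label{sec:ex}

In this section $\PP$ and $\QQ$ are Koszul, vanish in arity zero and have finitely many generators in each arity, and $f$ comes from a map of quadratic data. We identify $\PP^!$ with the linear dual of $\PP^\ash$, omitting an operadic suspension that does not affect freeness.

\subsection{The PBW property}

By \cite[Theorem 3.1]{DT}, the map $\QQ^!\to\PP^!$ is PBW if and only if $\PP^!$ is a free right $\QQ^!$-module. Let $\XX=\PP^!\circ_{\QQ^!}\kk$ be the indecomposables of this module. A resolution $\FF$ is \emph{diagonally pure} if its generators of degree $p$ have weight $p$, and $f$ is \emph{left Koszul} if such a resolution exists.

Let $\KK=\PP^\ash\circ_\kappa\QQ$ be the bar construction of the left $\PP$-module $\QQ$. Its degree is the weight in $\PP^\ash$, and its differential moves one unit of weight from $\PP^\ash$ to $\QQ$. From now on, $\YY\subseteq\PP^\ash$ denotes the cycles of $\QQ$-weight zero in $\KK$.

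The next result is \cite[Theorem 3.15]{CT}, which extends \cite[Chapter 2, \S5]{PP}. We include a proof, since it provides an explicit $\FF$. Its first step is the freeness criterion of \cite[Proposition~4.1]{DT}.

\begin{prop}\label{prop:dual}
The following are equivalent:
\begin{enumerate}
\item the map $\QQ^!\to\PP^!$ is PBW;
\item the inclusion $\YY\to\KK$ is a quasi-isomorphism;
\item the map $f$ is left Koszul.
\end{enumerate}
In that case $\YY=\XX^*$, and the cobar construction $\FF=\PP\circ_\kappa\YY$ is a diagonally pure resolution of~$\QQ$.
\end{prop}

\begin{proof}
We use (A1) and (A4) throughout. All filtrations below are finite in each weight.

For a right $\QQ^!$-module $\NN$, put
\[
T(\NN)=\NN\circ_{\QQ^!}(\QQ^\ash\circ_\kappa\QQ)^*=(\NN\circ\QQ^*,d),
\]
graded by the weight in $\QQ^*$. The functor $T$ is exact, $H_0T(\NN)=\NN\circ_{\QQ^!}\kk$, and $H_{>0}T$ vanishes on free modules because $\QQ$ is Koszul. Since $T(\PP^!)=\KK^*$, we get $\YY=\XX^*$ and (1)$\Rightarrow$(2). Conversely, a section $\XX\to\PP^!$ gives a surjection $\XX\circ\QQ^!\to\PP^!$, say with kernel $\NN$. Under (2), the long exact sequence gives $H_0T(\NN)=0$. A non-zero element of least weight in $\NN$ would be indecomposable, so $\NN=0$.

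Assume (2). The coproduct $\KK\to\PP^\ash\circ\KK$ preserves cycles of $\QQ$-weight zero, and in the target these form $\PP^\ash\circ\YY$. So $\YY$ is a subcoalgebra of $\KK$, and we have maps
\[
\PP\circ_\kappa\YY\longrightarrow\PP\circ_\kappa\KK\longrightarrow\QQ .
\]
Filtering by the weight in $\PP$ shows that the first is a quasi-isomorphism. The second has the section $\kk\circ\kk\circ\QQ\subseteq\PP\circ\PP^\ash\circ\QQ$, and filtering by the weight in $\QQ$ shows that this section is one too. This proves (3).

Finally, let $\FF'=(\PP\circ\YY',d)$ be a diagonally pure resolution. Filtering by the weight in $\PP^\ash$ shows that $\PP^\ash\circ_\kappa\FF'\to\KK$ is a quasi-isomorphism. Filtering its source by the degree in $\YY'$ gives the associated graded complex $(\PP^\ash\circ_\kappa\PP)\circ\YY'\simeq\YY'$. So $H(\KK)$ lies where degree equals weight, that is, in $\QQ$-weight zero. This is (2).
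\end{proof}

For the rest of the paper, assume that these conditions hold and use this $\FF$. Fix an isomorphism $\XX\circ\QQ^!\to\PP^!$ as in the proof, and let $\theta\colon\PP^\ash\to\YY\circ\QQ^\ash$ be its transpose. For the bar--cobar resolution, $\theta$ produces a lift with no induction at all. The analogous statement for bar complexes is \cite[Theorem~3.7]{Griffin}.

\begin{prop}
Let $R$ be the bar--cobar resolution of $A$, so that $V=\QQ^\ash(A)$, and let $E$ be that of $f^*A$. The isomorphism $E=\PP(\PP^\ash(A))\cong\PP(\YY(V))$ given by $\theta$ turns the differential of $E$ into a lift of $d_R$. With these choices, $\HKR_A$ is an isomorphism of complexes, natural in $A$.
\end{prop}

\begin{proof}
Condition (c) is clear. Condition (b) holds because $\eps$ becomes the chain map $E\to R$ induced by $f$ and $f^\ash$.

For (a), split the differential into its bar and cobar parts. The bar part involves only the right $\QQ^\ash$-coaction on $\PP^\ash$, because $\PP$ acts on $A$ through $\QQ$. As $\theta$ respects this coaction, the bar part is induced by the bar differential of $V$, and lowers height by one. The cobar part is the transpose of left composition with the generators of $\PP^!$. On $\XX\circ\QQ^!$, this composition is right $\QQ^!$-linear, so it equals the composition induced on $\XX$ plus terms that raise the weight in $\QQ^!$. Its transpose is therefore $d_\FF$ plus terms that lower height. We may now take $\varphi$ to be the isomorphism given by $\theta$.
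\end{proof}

\subsection{Smooth weight graded algebras}

A $\QQ$-algebra $A$ is \emph{smooth} if $H^1\Der(R,N)=0$ for every $A$-module $N$. The standing convention of~\cite{CT} is that algebras are weight graded. We take this to mean that weights are non-negative and that an operation of weight $w$ adds $w$ to the weights of its inputs. The following lemma is a standard freeness criterion; compare \cite[\S3]{DU}.

\begin{lemma}
A smooth weight graded $\QQ$-algebra is free.
\end{lemma}

\begin{proof}
Choose $R$ so that $V_0$ is a homogeneous complement to the decomposables of $A$. Then $I=\ker(R_0\to A)=d_RR_1$ consists of decomposables. Let $I'$ be spanned by the values of operations of positive weight on $R_0$ with an argument in $I$, and regard $N=I/I'$ as a trivial module.

The surjection $R_1\to N$ induced by $d_R$ kills decomposables and boundaries, so it is a $1$-cocycle in $\Der(R,N)$. By smoothness it equals $\eta\,d_R$ for a derivation $\eta\colon R_0\to N$. But $\eta$ kills decomposables, hence kills $I$, so $N=0$. Thus $I=I'$, and considering the least weight in $I$ gives $I=0$.
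\end{proof}

\begin{cor}\label{cor:smooth}
Let $A=\QQ(V)$ be smooth and weight graded, so that $\Omega^1_A=U_\QQ A\otimes V$. For every right $U_\QQ A$-module $M$, the HKR map is a homotopy equivalence
\[
\Def_*(f^*A,M)\longrightarrow(M\otimes\YY(V),\partial),\qquad \partial(m\otimes y)=m\cdot\dd(d_\FF y).
\]
The differential $\partial$ vanishes for all $V$ and $M$ if and only if $b\circ_ix$ vanishes in $\XX$ for all generators $b$ of $\QQ^!$, all $x\in\PP^!$ and all $i$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $R=A$. All heights are zero, so $D=d_\FF$. For the last assertion it suffices to consider $M=U_\QQ A$, for which $M\otimes\YY(V)=(\QQ\circ_{(1)}\YY)(V)$. On generators, $\partial$ is the infinitesimal decomposition $\YY\to\PP^\ash\circ_{(1)}\YY$ followed by $f\kappa$ in the first factor. The transpose of this map sends $b$ and $x$ to the class of $b\circ_ix$ in $\XX$.
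\end{proof}

\subsection{Recovering the classical theorem}

Let $f\colon\Ass\to\Com$, whose dual is PBW by the classical PBW theorem. We no longer assume that $A$ is weight graded. Write $R_+$ for $R$ with a unit adjoined, and $\overline S$ for the symmetric powers of positive order. Then $\YY(V)=s^{-1}\overline S(sV)$ is spanned by the symmetrised tensors $\sum_\sigma\pm[v_{\sigma1}|\cdots|v_{\sigma n}]$. The usual forms of positive order are
\[
\Omega^{+}_R=s^{-1}\overline S_{R_+}(s\Omega^1_R)=R_+\otimes\YY(V),
\]
with the differential induced by $d_R$.

Let $E$ be the associative bar--cobar resolution of $R$. Then $R_+\otimes_UL(E)$ is the desuspended positive part of the Hochschild complex. The classical HKR map to $\Omega_R^+$ is the chain map
\[
\pi(a[a_1|\cdots|a_n])=\tfrac1{n!}\,a\,\dd a_1\cdots\dd a_n .
\]

\begin{prop}
For every lift $D$ there is an isomorphism of dg $R_+$-modules $\Omega^*_{\FF,A}(R_+)\cong\Omega^+_R$ under which $\HKR_A$ is homotopic to $\pi$.
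\end{prop}

\begin{proof}
The algebra $E$ is also graded by height. The height-preserving part $d_0$ of its differential $d_E$ makes it the bar--cobar resolution of $(\overline S(V),0)$. Hence the proof of $(*)$ applies to the kernel of $E\to R$. Let $\psi_0\colon\FF(V)\to(E,d_0)$ be the inclusion.

We define a dg algebra map $\psi\colon Z\to E$ over $R$, with $\psi-\psi_0$ lowering height, by induction on degree. For a generator $y$ of height $q$, the element $d_E\psi_0y-\psi Dy$ is a cycle of height $<q$ in the kernel. By $(*)$ it equals $d_Ew$, with $w$ in the kernel and of height $<q$. Put $\psi y=\psi_0y-w$.

The chain map $\pi\psi_*\colon\Omega^*_{\FF,A}(R_+)\to\Omega^+_R$ is the identity of $R_+\otimes\YY(V)$ plus terms that lower height, so it is an isomorphism. By Lemma~\ref{lem:inv}, the composite $\psi_*\HKR_A$ is homotopic to the identity.
\end{proof}

Now let $A$ be smooth and of finite type. By (A5), the map $A_+\otimes_{R_+}\Omega^1_R\to\Omega^1_A$ is a quasi-isomorphism of bounded below complexes of projectives, hence a homotopy equivalence. Symmetric powers preserve homotopy equivalences in characteristic zero, so $A_+\otimes_{R_+}\Omega^+_R\to\Omega^+_A$ is one as well. Theorem~\ref{thm:main} now shows that $\pi$ induces the classical isomorphisms
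\[
\mathrm{HH}_n(A_+)\cong\Lambda^n_{A_+}\Omega^1_A\qquad(n\geqslant1).
\]

\subsection{Permutative algebras}

The operad $\mathsf{Perm}$ describes associative algebras satisfying $x(yz-zy)=0$. The dual of $f\colon\mathsf{Perm}\to\Com$ is $\Lie\to\mathsf{PreLie}$, which is PBW \cite[\S4.5]{DT}. Here $\YY_1(V)=\Lambda^2V$, with $d_\FF\langle y,z\rangle=yz-zy$.

\begin{prop}
Let $A=\overline S(V)$ with $\dim V=2$. Then $H_1\Def_*(f^*A,A)$ has dimension at most two, whereas $A\otimes\YY_1(V)$ is infinite dimensional.
\end{prop}

\begin{proof}
For $x,y,z\in V$, the element $x\langle y,z\rangle$ is a cycle of degree one in $\FF(V)$, so it equals $d_\FF w$ for some $w$. In the complex of Corollary~\ref{cor:smooth}, for each $m\in A$,
\[
\partial(m\cdot\dd w)=m\cdot\dd(x\langle y,z\rangle)=mx\otimes\langle y,z\rangle ,
\]
because $\eps\langle y,z\rangle=0$. Hence $H_1$ is a subquotient of $(A/A^2)\otimes\Lambda^2V$.
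\end{proof}

Thus, even for a free algebra and a map with PBW dual, the cotangent homology need not be $A\otimes\YY(V)$. The contribution of $d_\FF$ in Definition~\ref{def:forms} is a necessary part of the statement of the theorem.

\appendix
\section{Standard facts}

\begin{itemize}
\item[(A1)] Coinvariants of finite groups are exact in characteristic zero. Hence $\mathcal M\mapsto\mathcal M(V)$ is exact on symmetric sequences, and $H(\mathcal M\circ\NN)\cong H(\mathcal M)\circ H(\NN)$ \cite[\S6.2]{LV}.

\item[(A2)] Dg algebras over an operad, and dg modules over a dg associative algebra, form model categories whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections~\cite{Hinich}. A quasi-free algebra $(\PP(W),D)$ with $W$ in degrees $\geqslant0$ is cofibrant, since $DW_n\subseteq\PP(W_{<n})$. For enveloping algebras and K\"ahler differentials, see \cite[\S12.3]{LV}.

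\item[(A3)] A left Quillen functor preserves cofibrant objects, weak equivalences between them, and left homotopies of maps out of them. A weak equivalence between objects that are both fibrant and cofibrant is a homotopy equivalence \cite[Chapter 1]{Hovey}. For cofibrant dg modules, homotopy means chain homotopy.

\item[(A4)] If $\PP$ is Koszul, with twisting morphism $\kappa\colon\PP^\ash\to\PP$, then $\PP^\ash\circ_\kappa\PP$ and $\PP\circ_\kappa\PP^\ash$ have homology $\kk$. For every dg $\PP$-algebra $B$, the bar--cobar construction $\PP(\PP^\ash(B))\to B$ is a quasi-isomorphism \cite[\S\S7.4 and 11.3]{LV}.

\item[(A5)] If $A$ is a smooth commutative algebra of finite type, then $\Omega^1_A$ is projective and the cotangent complex of $A$ is a resolution of it~\cite{Quillen}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{CT} R.~Campos and P.~Tamaroff, \emph{Differential forms on smooth operadic algebras}, arXiv:2010.08815.
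\bibitem{DT} V.~Dotsenko and P.~Tamaroff, \emph{Endofunctors and Poincar\'e--Birkhoff--Witt theorems}, Int. Math. Res. Not. (2021); arXiv:1804.06485.
\bibitem{DU} V.~Dotsenko and U.~Umirbaev, \emph{An effective criterion for Nielsen--Schreier varieties}, arXiv:2205.05364.
\bibitem{Griffin} J.~T.~Griffin, \emph{Operadic comodules and (co)homology theories}, arXiv:1403.4831.
\bibitem{HS} S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. \textbf{32} (1979), 233--279.
\bibitem{Hinich} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.
\bibitem{HKR} G.~Hochschild, B.~Kostant and A.~Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.
\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.
\bibitem{KT} A.~Khoroshkin and P.~Tamaroff, \emph{Derived Poincar\'e--Birkhoff--Witt theorems}, with an appendix by V.~Dotsenko, arXiv:2003.06055.
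\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.
\bibitem{Markl} M.~Markl, \emph{Models for operads}, Comm. Algebra \textbf{24} (1996), 1471--1500.
\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.
\bibitem{Quillen} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17}, Amer. Math. Soc., 1970, 65--87.
\end{thebibliography}

\end{document}
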